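\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Propagation of Correlations, One Site at a Time]{Propagation of Correlations,\\[5pt] One Site at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Nachtergaele-Ogata-Sims bound on the correlations
that a quantum spin dynamics creates from a product state. An induction on the
volume controls the effect of deleting one site, and a covariance inequality
adds up these effects. The Lieb-Robinson bound and the existence of the dynamics
follow from the same induction. We recover the estimate reached by the original
proof, with a smaller constant. The original statement displays twice the decay
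rate that its proof delivers. We prove that statement as well, with its own
constant at short and long times, and up to a constant factor in between.
\end{abstract}
\maketitle

\section{Introduction}

A product state has no correlations between distinct sites, and a local
Hamiltonian needs time to create them. This was made quantitative by Bravyi,
Hastings, and Verstraete \cite{BHV} and, for a general class of interactions, by
Nachtergaele, Ogata, and Sims \cite[Theorem 3.1]{NOS}. Both arguments rest on
the Lieb-Robinson bound \cite{LR,NS06,HK}. In \cite{NOS} that bound comes from a
differential equation for a commutator, a lemma on norm-preserving flows, and a
series over chains of overlapping sets. The correlation estimate then requires
cutting the interaction halfway between the observables, comparing the cut and
uncut dynamics, and summing commutator bounds over the cut. The argument of
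\cite{BHV}, the shortest we know, replaces this second stage by Haar averaging,
but it still takes the Lieb-Robinson bound as input.

Here we estimate instead how much an evolved observable changes when one site is
deleted from the volume. This takes a single induction (Theorem~\ref{thm:del}),
which also gives the Lieb-Robinson bound and the existence of the dynamics
(Theorem~\ref{thm:ex}). An elementary covariance inequality
(Lemma~\ref{lem:cov}) then yields the correlation bound
(Theorem~\ref{thm:main}). The proof is self-contained and involves no series, no
averaging, and no sum over a cut.

One point about the statement in \cite{NOS} needs care. It displays the factor
$e^{-ad(X,Y)}$, whereas the proof ends with an estimate that gives
$e^{-ad(X,Y)/2}$. Theorem~\ref{thm:main} contains that estimate in full, and it
also gives the displayed decay with the time doubled. A separate argument
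(Theorem~\ref{thm:rate}) removes the doubling. On a bounded range of
intermediate times it does so at the cost of a constant factor. We do not know
whether the numerical constant displayed in \cite{NOS} is valid on that range.

Our ingredients have precedents. Single-site influences are a standard tool for
interacting particle systems \cite[Chapter I]{Lig}. Chen and Lucas \cite{CL}
bounded commutators by sums over self-avoiding paths of interaction terms, and
Baldwin et al.\ \cite{BEGG} compared the dynamics with one in which links are
removed. Closest to Section~\ref{sec:del} is the work of Rubiliani, Wesle, and
Wessel \cite{RWW}, who obtain the existence of the dynamics together with a
self-avoiding expansion and derive Lieb-Robinson bounds from it. Another recent
proof \cite{BLPS} keeps the commutator inequality and replaces path counting by
a resolvent estimate. Lemma~\ref{lem:cov} is a covariance form of the
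Efron-Stein inequality \cite{ES}. Quantum versions for the variance appear in
\cite[Theorem 6.6]{DFMO} and in \cite{DMRS}, the latter in combination with
Lieb-Robinson bounds. What we add is the induction on deleted sites, its
site-by-site use in the covariance inequality, and Theorem~\ref{thm:rate}.

\subsection{The Setting}
The assumptions are those of \cite{NOS}. Let $(\Lambda,d)$ be a metric space
with at least two points, each carrying a finite-dimensional Hilbert space
$\mathcal{H}_x$. For finite $X\subset\Lambda$, let $\A_X$ be the algebra of
operators on $\bigotimes_{x\in X}\mathcal{H}_x$, and let $\A$ be the norm
completion of $\bigcup_X\A_X$.

Fix $a\geq0$ and a non-increasing function $F:[0,\infty)\to(0,\infty)$ with
$\|F\|:=\sup_x\sum_yF(d(x,y))<\infty$. Put $F_a(r)=e^{-ar}F(r)$ and
$K(x,y)=F_a(d(x,y))$. An interaction $\Phi$ assigns a self-adjoint
$\Phi(Z)\in\A_Z$ to each finite set $Z$. Let $C_a$ and $\|\Phi\|_a$ be the least
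constants such that
\begin{equation}\label{eq:hyp}
\sum_{z\in\Lambda}K(x,z)K(z,y)\leq C_aK(x,y),
\qquad
\sum_{Z\ni x,y}\|\Phi(Z)\|\leq\|\Phi\|_aK(x,y)
\end{equation}
for all $x,y\in\Lambda$. We assume throughout that both are finite. In a finite
volume $V$, the Hamiltonian is $H_V=\sum_{Z\subset V}\Phi(Z)$ and the dynamics
is $\tau^V_t(A)=e^{itH_V}Ae^{-itH_V}$.

A set in an argument of $K$ stands for summation over that set. In particular,
\begin{equation}\label{eq:KXY}
K(X,Y)=\sum_{x\in X}\sum_{y\in Y}K(x,y)\leq\|F\|\min(|X|,|Y|)\,e^{-ad(X,Y)}.
\end{equation}
Time enters our bounds through
\begin{equation}
m(t)=\frac{e^{2\|\Phi\|_aC_a|t|}-1}{C_a},
\end{equation}
which satisfies
\begin{equation}\label{eq:m}
m(t)=2\|\Phi\|_a\int_0^{|t|}\bigl(1+C_am(s)\bigr)\,ds,
\qquad
m(2t)=2m(t)+C_am(t)^2.
\end{equation}

\section{Locality Estimates and the Infinite-Volume Dynamics}\label{sec:del}

\subsection{Deleting Sites}
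Fix a finite set $X$ and $A\in\A_X$. For finite $V$, put $A_V(t)=\tau^V_t(A)$ if
$X\subset V$, and $A_V(t)=0$ otherwise. In both cases $A_V(t)\in\A_V$.

\begin{thm}[Deletion Bound]\label{thm:del}
For all finite sets $Y\subset V\subset\Lambda$ and all $t\in\R$,
\begin{equation}\label{eq:del}
\|A_V(t)-A_{V\setminus Y}(t)\|\leq\|A\|\sum_{y\in Y}u^X_t(y),
\qquad
u^X_t(y):=1_X(y)+m(t)K(X,y).
\end{equation}
\end{thm}

\begin{proof}
We may assume $\|A\|=1$ and, replacing $\Phi$ by $-\Phi$ if necessary, $t\geq0$.
We use induction on $|V|$, the case $V=\emptyset$ being trivial. It suffices to
delete one site $y$, because the induction hypothesis covers all further
deletions from $V'=V\setminus\{y\}$.

If $X\not\subset V'$, then $A_{V'}(t)=0$ and $\|A_V(t)\|\leq1_X(y)$, as
required. Otherwise, integrating the derivative of
$s\mapsto\tau^V_{t-s}(A_{V'}(s))$ gives
\begin{equation}
\|A_V(t)-A_{V'}(t)\|\leq\int_0^t\sum_{Z:\,y\in Z\subset V}
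\bigl\|[\Phi(Z),A_{V'}(s)]\bigr\|\,ds.
\end{equation}
Since $\Phi(Z)$ commutes with $A_{V'\setminus Z}(s)$, the induction hypothesis
shows that
\begin{equation}
\bigl\|[\Phi(Z),A_{V'}(s)]\bigr\|
\leq2\|\Phi(Z)\|\,\|A_{V'}(s)-A_{V'\setminus Z}(s)\|
\leq2\|\Phi(Z)\|\sum_{z\in Z\cap V'}u^X_s(z).
\end{equation}
Summing over $Z$ by the second inequality in (\ref{eq:hyp}), we get
\begin{equation}\label{eq:step}
\|A_V(t)-A_{V'}(t)\|\leq2\|\Phi\|_a\int_0^t\sum_{z\in V'}u^X_s(z)K(z,y)\,ds.
\end{equation}
By the first inequality in (\ref{eq:hyp}), the integrand is at most
$(1+C_am(s))K(X,y)$. By (\ref{eq:m}), the right side is therefore at most
$m(t)K(X,y)$.
\end{proof}

Any $B\in\A_Y$ commutes with $A_{V\setminus Y}(t)$. For $X,Y\subset V$, the
theorem thus contains the Lieb-Robinson bound
\begin{equation}\label{eq:lr}
\bigl\|[\tau^V_t(A),B]\bigr\|\leq2\|A\|\,\|B\|\bigl(|X\cap Y|+m(t)K(X,Y)\bigr).
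\end{equation}
For disjoint supports this is \cite[Theorem 2.1]{NOS}, with the same constants.
For overlapping supports, that theorem has $K(X,Y)/C_a$ in place of $|X\cap Y|$.
The change is needed: $C_a\geq2F(0)$, so two anticommuting Pauli matrices at one
site violate the original form at $t=0$. We will not use (\ref{eq:lr}).

\subsection{The Infinite-Volume Limit}
Theorem~\ref{thm:del} already compares different volumes, so
\cite[Theorem 2.2]{NOS} needs no further estimate.

\begin{thm}\label{thm:ex}
For each $A\in\A$, the norm limit $\tau_t(A)=\lim_{V\uparrow\Lambda}\tau^V_t(A)$
exists, uniformly for bounded $t$. The maps $\tau_t$ form a strongly continuous
group of automorphisms.
\end{thm}

\begin{proof}
For $A\in\A_X$ and $X\subset V_1\subset V_2$, (\ref{eq:del}) gives
\begin{equation}
\|\tau^{V_2}_t(A)-\tau^{V_1}_t(A)\|\leq\|A\|\,m(t)\,K(X,\Lambda\setminus V_1).
\end{equation}
This tends to zero as $V_1\uparrow\Lambda$, since $K(X,\Lambda)\leq|X|\,\|F\|$.
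The maps $\tau^V_t$ are isometries, so the convergence extends to all of $\A$,
and the $*$-homomorphism property and the group law pass to the limit.
Continuity in $t$ follows from the uniformity.
\end{proof}

\section{Correlations Created from a Product State}

\subsection{The Main Result}
Let $\langle\,\cdot\,\rangle$ be the expectation in a product state
$\bigotimes_x\Omega_x$, whose factors may be mixed, and write
\begin{equation}
c_t(A,B)=\langle\tau_t(AB)\rangle-\langle\tau_t(A)\rangle\langle\tau_t(B)\rangle.
\end{equation}

\begin{thm}\label{thm:main}
Let $X,Y\subset\Lambda$ be finite with $d(X,Y)>0$, and let $A\in\A_X$ and
$B\in\A_Y$. For all $t\in\R$,
\begin{equation}\label{eq:half}
|c_t(A,B)|\leq\|A\|\,\|B\|\,m(t)\sum_{x\in X\cup Y}\
\sum_{z:\,2d(x,z)\geq d(X,Y)}K(x,z)
\end{equation}
and
\begin{equation}\label{eq:full}
|c_t(A,B)|\leq\|A\|\,\|B\|\,m(2t)\,K(X,Y).
\end{equation}
\end{thm}

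The proof of \cite[Theorem 3.1]{NOS} ends with (\ref{eq:half}), multiplied on
the right by $2(1+\|F_a\|/C_a)$. The bound (\ref{eq:full}) shows in addition
that correlations decay like $F_a$ itself. For example, take
$\Lambda=\mathbb{Z}^\nu$, $a=0$, and $F(r)=(1+r)^{-\nu-\varepsilon}$. Then
(\ref{eq:half}) decays like $d(X,Y)^{-\varepsilon}$, and (\ref{eq:full}) like
$d(X,Y)^{-\nu-\varepsilon}$.

\subsubsection{A Covariance Inequality}
For finite $V$, $z\in V$, and $P\in\A_V$, let $\delta_z(P)$ be the norm distance
from $P$ to $\A_{V\setminus\{z\}}$.

\begin{lem}\label{lem:cov}
For all $P,Q\in\A_V$,
\begin{equation}
|\langle PQ\rangle-\langle P\rangle\langle Q\rangle|
\leq\sum_{z\in V}\delta_z(P)\,\delta_z(Q).
\end{equation}
\end{lem}

\begin{proof}
Number the sites $1,\dots,n$. Purify each $\Omega_z$ by a unit vector
$\psi_z\in\mathcal{H}_z\otimes\mathcal{H}_z$, and put $\psi=\bigotimes_z\psi_z$.
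Let $p_z$ project onto $\psi_z$ in the $z$-th factor, and let $q_z=1-p_z$. These
projections commute, so
\begin{equation}
1-|\psi\rangle\langle\psi|=1-p_1\cdots p_n=\sum_{z=1}^nq_z\,p_1\cdots p_{z-1}\,q_z.
\end{equation}
The covariance is the matrix element of this operator between $P^*\psi$ and
$Q\psi$. Its modulus is thus at most $\sum_z\|q_zP^*\psi\|\,\|q_zQ\psi\|$. Every
$R\in\A_{V\setminus\{z\}}$ satisfies $q_zR\psi=Rq_z\psi=0$. Hence
$\|q_zQ\psi\|\leq\delta_z(Q)$ and $\|q_zP^*\psi\|\leq\delta_z(P^*)=\delta_z(P)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}
Let $\|A\|=\|B\|=1$, and let $V\supset X\cup Y$ be finite. Comparing
$\tau^V_t(A)$ with $0$ and with $A_{V\setminus\{z\}}(t)$, we see from
Theorem~\ref{thm:del} that $\delta_z(\tau^V_t(A))\leq\min\{1,u^X_t(z)\}$. The
same holds for $B$, with $Y$ in place of $X$. Apply Lemma~\ref{lem:cov} and let
$V\uparrow\Lambda$:
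\begin{equation}\label{eq:sum}
|c_t(A,B)|\leq\sum_{z\in\Lambda}\min\{1,u^X_t(z)\}\,\min\{1,u^Y_t(z)\}.
\end{equation}
Each $z$ is at distance at least $d(X,Y)/2$ from $X$ or from $Y$. Its term is at
most $m(t)K(X,z)$ in the first case and $m(t)K(Y,z)$ in the second, which gives
(\ref{eq:half}). Since $X\cap Y=\emptyset$, (\ref{eq:hyp}) and (\ref{eq:m}) also
give
\begin{equation}\label{eq:conv}
\sum_{z\in\Lambda}u^X_t(z)\,u^Y_t(z)\leq\bigl(2m(t)+C_am(t)^2\bigr)K(X,Y)=m(2t)K(X,Y),
\end{equation}
and (\ref{eq:full}) follows. \qed

\subsection{The Rate of Decay}
The rest of the paper goes beyond what is proved in \cite{NOS}. The inequality
displayed in \cite[Theorem 3.1]{NOS} is
\begin{equation}\label{eq:printed}
|c_t(A,B)|\leq4\,\|A\|\,\|B\|\,\|F\|\,(|X|+|Y|)\,G_a(t)\,e^{-ad(X,Y)},
\end{equation}
where
\begin{equation}
G_a(t)=\frac{C_a+\|F_a\|}{C_a}\,\|\Phi\|_a\int_0^{|t|}e^{2\|\Phi\|_aC_as}\,ds
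=\frac{C_a+\|F_a\|}{2C_a}\,m(t).
\end{equation}
We have written the integrand as in the restatement in \cite[Section 3]{NS07}.
The notation of \cite{NOS} also allows $e^{2\|\Phi\|_aC_as}-1$, but then
$G_a(t)=O(t^2)$ and the inequality is false. Indeed, for two spins with
$H=\sigma^3_x\sigma^3_y$, both in the state $\sigma^2=1$, one has
$c_t(\sigma^1_x,\sigma^3_y)=-\sin2t$.

The double sum in (\ref{eq:half}) is at most $\|F\|(|X|+|Y|)e^{-ad(X,Y)/2}$. This
exponent cannot be improved, as one sees on $\mathbb{Z}$ with $F$ a power law.
So (\ref{eq:half}) implies (\ref{eq:printed}) for $a=0$, but for $a>0$ the last
step in \cite{NOS} leaves a gap.

By (\ref{eq:KXY}), the right side of (\ref{eq:printed}) is at least
\begin{equation}\label{eq:lower}
4\,\|A\|\,\|B\|\,m(t)\,K(X,Y).
\end{equation}
Hence (\ref{eq:full}) proves (\ref{eq:printed}) with $G_a(2t)$ in place of
$G_a(t)$. It proves (\ref{eq:printed}) unchanged when
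$e^{2\|\Phi\|_aC_a|t|}\leq3$, since then $m(2t)\leq4m(t)$. For later times we use
the fact that a site can be deleted only once.

\begin{thm}\label{thm:rate}
There are constants $\kappa$ and $t_0$, depending only on $(\Lambda,d)$, $F$,
and $a$, such that under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:rate}
|c_t(A,B)|\leq\kappa^2\,\|A\|\,\|B\|\,m(t)\,K(X,Y)
\end{equation}
for all $t\in\R$. If $\|\Phi\|_a|t|\geq t_0$, the factor $\kappa^2$ can be
omitted.
\end{thm}

In view of (\ref{eq:lower}), inequality (\ref{eq:printed}) therefore holds at
all times with $\kappa^2$ in place of $4$, and it holds unchanged for
$\|\Phi\|_a|t|\geq t_0$.

\begin{proof}
For $x,y\in V$, let $S^V_n(x,y)$ be the sum of $\prod_{j=1}^nK(z_{j-1},z_j)$ over
all sequences $x=z_0,\dots,z_n=y$ of distinct points of $V$, so that $S^V_0$ is
the identity matrix. Put
\begin{equation}
v^V_t(y)=\sum_{n\geq0}\frac{(2\|\Phi\|_a|t|)^n}{n!}\sum_{x\in X\cap V}S^V_n(x,y).
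\end{equation}
This quantity increases with $V$. Splitting off the last step of each sequence
gives, with $V'=V\setminus\{y\}$,
\begin{equation}\label{eq:vrec}
v^V_t(y)=1_X(y)+2\|\Phi\|_a\int_0^{|t|}\sum_{z\in V'}v^{V'}_s(z)K(z,y)\,ds.
\end{equation}
The induction for Theorem~\ref{thm:del} therefore proves (\ref{eq:del}) with
$v^V_t$ in place of $u^X_t$. Monotonicity in $V$ justifies the reduction to one
site, (\ref{eq:step}) holds with $v^{V'}_s$ in place of $u^X_s$, and
(\ref{eq:vrec}) closes the induction.

Let $\theta=\|\Phi\|_aC_a|t|$ and $\mu=\max_{n\geq1}\theta^n/n!$.
Lemma~\ref{lem:paths} gives
\begin{equation}
v^V_t(y)\leq1_X(y)+\frac{\kappa\mu}{C_a}\,K(X,y).
\end{equation}
Since $\kappa\geq1$ and $\mu\leq e^\theta-1=C_am(t/2)$, we have
$v^V_t\leq\kappa u^X_{t/2}$. By Stirling's formula $\mu=o(e^\theta)$ as
$\theta\to\infty$, so $v^V_t\leq u^X_{t/2}$ once $\theta$ exceeds a threshold
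depending only on $\kappa$. The same bounds hold with $Y$ in place of $X$. Insert
them in Lemma~\ref{lem:cov} as before, and use (\ref{eq:conv}) at time $t/2$.
\end{proof}

\appendix
\section{}

The following lemma is needed only for Theorem~\ref{thm:rate}. It says that the
sums $S^V_n$ grow at most at the rate $C_a/2$, half of what (\ref{eq:hyp}) gives
directly. A similar factor of two is familiar for convolutions of heavy-tailed
distributions \cite{FK}. Inequalities between matrices are entrywise. We use the
Perron-Frobenius theorem in this form: the norm of a symmetric matrix with
non-negative entries is an eigenvalue, with a non-negative eigenvector.

\begin{lem}\label{lem:paths}
There is $\kappa\geq1$, depending only on $(\Lambda,d)$, $F$, and $a$, such that
for all finite $V$ and all $x,y\in V$,
\begin{equation}
\sum_{n\geq0}\Bigl(\frac{2}{C_a}\Bigr)^nS^V_n(x,y)\leq\frac{\kappa}{C_a}\,K(x,y).
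\end{equation}
\end{lem}

\begin{proof}
Put $k=2K/C_a$. Then $k^2\leq2k$, and the diagonal entries of $k$ equal
$\beta=2F(0)/C_a$. Keeping only the terms $z=x$ and $z=y$ in (\ref{eq:hyp}), for
$x\neq y$, shows that $\beta\leq1$. Write $k_U$ for the restriction of $k$ to a
finite set $U$, and $\|k_U\|$ for its norm on $\ell^2(U)$.

First, there is a finite set $W$ such that $\|k_U\|\leq1$ for every finite $U$
disjoint from $W$. If $W=\emptyset$ does not work, choose $W$ with $\|k_W\|>1$.
Let $\xi$ and $\eta$ be Perron-Frobenius eigenvectors of $k_U$ and $k_W$,
extended by zero. Then
\begin{equation}
\bigl(\|k_U\|+\|k_W\|\bigr)\langle\xi,k\eta\rangle
=\sum_{z\in U\cup W}(k\xi)(z)\,(k\eta)(z)\leq2\langle\xi,k\eta\rangle.
\end{equation}
As $\langle\xi,k\eta\rangle>0$, this forces $\|k_U\|<1$.

Next, let $U=V\setminus W$, $J=k_U-\beta I$, and $N=I-k_U$. The matrix $N$ is
positive semidefinite. Both $J$ and $I-N^2=2k_U-k_U^2$ have non-negative entries,
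so their norms are their largest eigenvalues, which are at most $1-\beta$ and
$1$ respectively. Expanding in geometric series, we find that
$\sum_nJ^n=(\beta+N)^{-1}$, and that $Q_r=r^2(r^2+N^2)^{-1}$ has non-negative
entries for $r>0$. The standard formulas
\begin{equation}
(\beta+N)^{-1}=\frac2\pi\int_0^\infty\frac{Q_r}{\beta^2+r^2}\,dr,
\qquad
N=\frac2\pi\int_0^\infty(I-Q_r)\,dr
\end{equation}
follow by diagonalizing $N$. For $x\neq y$ they give
$(\beta+N)^{-1}(x,y)\leq-\beta^{-2}N(x,y)=\beta^{-2}k(x,y)$. The diagonal entries
of $(\beta+N)^{-1}$ are at most $\beta^{-1}=\beta^{-2}k(x,x)$. Extend $J$ by zero
to $V$. Since $1\leq\beta^{-1}$, we obtain on all of $V$
\begin{equation}
\Gamma:=\sum_{n\geq0}J^n\leq\beta^{-2}k_V.
\end{equation}

Finally, a sequence of distinct points has at most $2|W|$ steps with an endpoint
in $W$, and $k$ agrees with $J$ on all its other steps. Therefore
\begin{equation}
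\sum_{n\geq0}\Bigl(\frac{2}{C_a}\Bigr)^nS^V_n
\leq\sum_{j=0}^{2|W|}\Gamma(k_V\Gamma)^j
\leq\sum_{j=0}^{2|W|}\beta^{-2j-2}\,4^j\,k_V.
\end{equation}
This is the claim, with $\kappa=\frac12\sum_{j=0}^{2|W|}(C_a/F(0))^{2j+2}$.
\end{proof}

On $\mathbb{Z}^\nu$ with a translation-invariant metric, no finite set has
$\|k_W\|>1$, because a disjoint translate would have the same norm. There one may
take $W=\emptyset$ and $\kappa=\frac12(C_a/F(0))^2$.

\end{document}
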